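\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{The Sharp Reifenberg Threshold for Mean Curvature Flow\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\de}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\maketitle

\begin{abstract}
Hershkovits proved that the level set flow of an $(\de,R)$-Reifenberg flat set in $\R^{n+1}$ is smooth for a short time if $\de$ is below an unspecified dimensional constant. We show that the optimal constant is $(\pi\mu+o(1))/\log n$, where $\mu\approx0.465$ measures the flatness of the function $\xi\log|\xi|$. Below this threshold the flow is smooth, with a curvature bound that does not depend on the dimension. Above it, there is a Reifenberg flat sphere, smooth away from one point, that fattens instantly. Along the way we prove smoothness and non-fattening for domains that are only close, at each scale, to Lipschitz graphs of an arbitrary fixed slope.
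\end{abstract}

\tableofcontents

\section{Introduction}
Hypersurfaces $M_t\subseteq\R^{n+1}$ move by mean curvature if their normal velocity is the mean curvature vector. A smooth closed hypersurface has exactly one such evolution, which lasts until the second fundamental form $A$ becomes unbounded (see \cite{Man}).

Much less than smoothness is needed to start the flow. Ecker and Huisken \cite{EH} constructed a smooth flow from any hypersurface that is uniformly locally a Lipschitz graph. In higher codimension there are results of Wang \cite{Wan} and Koch--Lamm \cite{KL} for small Lipschitz constants. Lauer \cite{Lau} showed that every Jordan curve of zero area is instantly and uniquely smoothed. For $n>1$, the first result that allows fractal initial data is due to Hershkovits \cite{Her}. It involves the following two notions.

\begin{definition}[Reifenberg flat sets \cite{Reif}]\label{def_reif}
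A compact connected set $X\subseteq\R^{n+1}$ is $(\de,R)$-\textbf{Reifenberg flat} if to each $x\in X$ and $0<r<R$ one can assign a hyperplane $P_{x,r}$ with
\[
d_H\big(X\cap B(x,r),P_{x,r}\cap B(x,r)\big)\le\de r .
\]
As in \cite{Her}, the hyperplane need not contain $x$.
\end{definition}

\begin{definition}[Level set flow \cite{ES,CGG,Ilm}]
A \textbf{weak set flow} is a family of closed sets that stays disjoint from every smooth closed mean curvature flow from which it is disjoint when the latter starts. The \textbf{level set flow} $(X_t)_{t\ge0}$ of $X$ is the largest weak set flow with $X_0=X$. It \textbf{fattens} if some $X_t$ has an interior point.
\end{definition}

The theorem of \cite{Her} provides $\de_0,c_0>0$ such that the level set flow of an $(\de,R)$-Reifenberg flat set with $\de<\de_0$ is a smooth flow for $0<t<c_0R^2$, and converges to $X$ as $t\to0$. It was extended to all codimensions in \cite{Her2}. In both papers the constants depend on the dimension in an unspecified way. This leaves open how flat $X$ really has to be, and even whether $\de_0$ must depend on $n$.

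We answer these questions for hypersurfaces. Let $g(\xi)=\xi\log|\xi|$ and
\begin{equation}\label{mu}
\mu=\sup_{\xi_1<\xi_2<\xi_3}\frac1{\xi_3-\xi_1}\left|\frac{\xi_3-\xi_2}{\xi_3-\xi_1}\,g(\xi_1)+\frac{\xi_2-\xi_1}{\xi_3-\xi_1}\,g(\xi_3)-g(\xi_2)\right| .
\end{equation}
The quotient is invariant under dilations of the triple. It is bounded, since on an interval of length one either $|g|\le2$ or $|g''|\le1$. Numerically $\mu\approx0.465$ and $\pi\mu\approx1.46$; these values are not used in the proofs.

\begin{theorem}[Main theorem]\label{main}
\leavevmode
\begin{enumerate}
\item For every $0<\kappa<\pi\mu$ there exist $C,c_0,K>0$, depending only on $\kappa$, with the following property. Let $n\ge1$ and let $X\subseteq\R^{n+1}$ be $(\de,R)$-Reifenberg flat with
\[
\de\le\frac{\kappa}{C+\log n}.
\]
Then for $0<t\le c_0R^2/n$ the level set flow $X_t$ is a smooth mean curvature flow of closed embedded hypersurfaces, and
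\begin{equation}\label{main_bounds}
|A|\le\frac K{\sqrt t},\qquad d_H(X_t,X)\le2K\sqrt{nt}.
\end{equation}
\item For every $\kappa>\pi\mu$ and all sufficiently large $n$, there exist $R>0$ and a $(\kappa/\log n,R)$-Reifenberg flat set $X\subseteq\R^{n+1}$ such that $X_t$ has non-empty interior for all small $t>0$. The set $X$ is homeomorphic to $S^n$ and is smooth away from one point.
\end{enumerate}
\end{theorem}

Thus the optimal $\de_0(n)$ satisfies
\[
\lim_{n\to\infty}\de_0(n)\log n=\pi\mu ,
\]
whether one asks for short time smoothness or only for short time non-fattening. We do not determine $\de_0(n)$ in any fixed dimension, and we do not treat higher codimension.

\vspace{5mm}

The first part of Theorem \ref{main} comes from a result in which no flatness is assumed. An \textbf{$L$-height function} with direction $e\in S^n$ is a function $h(y)=y\cdot e-f(y-(y\cdot e)e)$, where $f:e^\perp\to\R$ is $L$-Lipschitz.

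\begin{definition}\label{def_graph}
A non-empty bounded open set $\Omega\subseteq\R^{n+1}$ is $(L,\de,R)$-\textbf{graphical} if for each $x\in\partial\Omega$ and $0<r<R$ there is an $L$-height function $h$ with
\[
B(x,r)\cap\{h<-\de r\}\subseteq\Omega,\qquad B(x,r)\cap\{h>\de r\}\cap\overline\Omega=\emptyset .
\]
Both the graph and its direction may change with $x$ and $r$.
\end{definition}

\begin{theorem}\label{graph_thm}
For every $L\ge0$ there exist $c_0,K>0$, depending only on $L$, such that if $\Omega\subseteq\R^{n+1}$ is $(L,\de,R)$-graphical with $\de\le c_0/\sqrt n$, then the conclusion of Theorem \ref{main}(1) holds for $X=\partial\Omega$.
\end{theorem}

The case $\de=0$ covers the boundaries of Lipschitz domains, which fall under \cite{EH}. The case $L=0$ is the theorem of \cite{Her}. The general case allows sharp corners and fractal behavior together, and is covered by neither. The exponent in $c_0/\sqrt n$ is optimal (Remark \ref{exponent}).

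\vspace{5mm}

Here is an outline of the argument. At time $t$, the flow has forgotten the features of $X$ that are much smaller than $\sqrt t$, and it has not yet felt the part of $X$ much farther away than $\sqrt{nt}$. If $X$ looks like a single Lipschitz graph at all scales in between, then its flow stays close to the flow of that graph. A continuity argument turns this into uniform curvature estimates for the flows of smooth approximations of $X$.

For uniqueness we follow \cite{Her} in enclosing $X$ between inner and outer approximations, and showing that their flows are at distance $O(r^{1/2}t^{1/4})$. The proof in \cite{Her} needs $t|A|^2$ to be small, which fails here. Instead we join the two approximations by a foliation, and compare its Jacobi field with those generated by translations.

To apply Theorem \ref{graph_thm} to a Reifenberg flat set, we need to know how fast its hyperplanes can turn.

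\begin{theorem}[Tilt estimate]\label{tilt}
For every $\eta>0$ there exist $\de_1,C>0$, depending only on $\eta$, such that if $X$ is $(\de,R)$-Reifenberg flat with $\de\le\de_1$, then for $x\in X$ and $0<s\le r<R/100$,
\[
\angle(P_{x,s},P_{x,r})\le(1+\eta)\frac\de\mu\log\frac rs+C\de .
\]
\end{theorem}

Between the scales $\sqrt t$ and $\sqrt{nt}$ the hyperplanes therefore turn by at most about $\frac{\de}{2\mu}\log n$. This is less than $\pi/2$ exactly when $\de<\pi\mu/\log n$.

For the second part of Theorem \ref{main}, we use a logarithmic spiral to build a periodic hypersurface whose tangent planes turn by slightly more than $\pi/2$. Its flow splits it into layers. An inversion turns these layers into nested spherical shells that pinch at one point, and there the flow can open a hole in either shell. This last mechanism is the one familiar from the figure eight \cite{ES} and from wide double cones \cite{ACI}; see \cite{CDS} for fattening at conical singularities in general. Our example, in contrast, has a tangent hyperplane at every point.

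\vspace{5mm}

Section \ref{sec_prelim} contains preliminary results with dimension-free constants. In Section \ref{sec_exist} we prove the uniform estimates and construct a smooth evolution. In Section \ref{sec_uniq} we identify it with the level set flow, which proves Theorem \ref{graph_thm}. Theorem \ref{tilt} and Theorem \ref{main}(1) are proved in Section \ref{sec_tilt}, and Theorem \ref{main}(2) in Section \ref{sec_fat}.

\section{Preliminaries}\label{sec_prelim}
Balls are open, and closed hypersurfaces are embedded but need not be connected. Constants do not depend on $n$ unless this is indicated. We write $D$ for the Euclidean derivative, $|D^2f|$ for the operator norm of a Hessian, and $|A|$ for the Hilbert--Schmidt norm of $A$. Given $L$, we set
\[
a=(1+L^2)^{-1/2}.
\]
An $L$-height function is $a^{-1}$-Lipschitz and satisfies $h(y+se)=h(y)+s$.

\subsection{Reifenberg Flat Sets}
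Let $X$ be $(\de,R)$-Reifenberg flat with $\de\le1/10$. Suppose that $x,x'\in X$, $r<R$ and $B(x',r')\subseteq B(x,r)$. Then $P_{x',r'}\cap B(x',r')$ is a disc of radius at least $r'/2$ that lies within $2\de r$ of $P_{x,r}$. Hence
\begin{equation}\label{angle}
\sin\angle(P_{x',r'},P_{x,r})\le4\de r/r' .
\end{equation}

The next lemma is known when $\de$ is small depending on $n$ (see for instance \cite{Dav}). We need an absolute constant.

\begin{lemma}\label{sides}
If $\de$ is below an absolute constant, then $X=\partial\Omega$ for a bounded open set $\Omega$ with the following property. For $x\in X$ and $r<R/100$, one of the two components of $\{y\in B(x,r):\dist(y,P_{x,r})>\de r\}$ lies in $\Omega$, and the other lies outside $\overline\Omega$.
\end{lemma}
\begin{proof}
Fix $r<R/100$. The set $V_r=\{\dist(\cdot,X)>r/10\}$ and the balls $B(x,r)$, $x\in X$, cover $\R^{n+1}$. Points of $V_r\cap B(x,r)$ are at distance at least $r/20$ from $P_{x,10r}$. If $B(x,r)$ meets $B(x',r)$, then comparison with $P_{x,20r}$ shows that $P_{x,10r}$ and $P_{x',10r}$ make an angle $O(\de)$ and are $O(\de r)$-close in $B(x,3r)$.

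We define a double cover of $\R^{n+1}$. Its fiber over $V_r$ is $\{\pm1\}$, and its fiber over $B(x,r)$ is the pair of unit normals of $P_{x,10r}$. Over the intersection of two balls we identify nearby normals. Over $y\in V_r\cap B(x,r)$ we identify $+1$ with the normal pointing from the hyperplane towards $y$. By the preceding paragraph these identifications are locally constant and compatible.

The cover is trivial because $\R^{n+1}$ is simply connected. A section gives a locally constant function $\sigma_r:V_r\to\{\pm1\}$ which, in each $V_r\cap B(x,r)$, equals $+1$ on one side of $P_{x,10r}$ and $-1$ on the other. We normalize it to be $+1$ near infinity.

Let $r/2\le r'\le r$. The hyperplanes at the two scales are close, so $\sigma_r\sigma_{r'}$ is constant on $V_r\cap B(x,r')$. This set contains the points $x\pm r\nu/4$, where $\nu$ is a unit normal of $P_{x,10r}$. The constant is therefore a locally constant function of $x\in X$, and so does not depend on $x$. Every component of $V_r$ meets some $B(x,r')$, so the normalization gives $\sigma_r=\sigma_{r'}$ on $V_r$.

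The functions $\sigma_r$ thus define one locally constant function $\sigma$ on $\R^{n+1}\setminus X$. Put $\Omega=\{\sigma=-1\}$. The two components in the statement are disjoint from $X$ and contain one of the points $x\pm r\nu/4$ each, so $\sigma$ has opposite signs on them. This also gives $\partial\Omega=X$.
\end{proof}

Conversely, we have the following.

\begin{lemma}\label{converse}
If $\Omega$ is $(0,\de,R)$-graphical with $\de\le1/10$, and $X=\partial\Omega$ is connected, then $X$ is $(\de+5\de^2,R)$-Reifenberg flat.
\end{lemma}
\begin{proof}
Consider a ball $B=B(x,1)$ with $x\in X$, after rescaling. Let $P=\{h=0\}$ and let $x'$ be the projection of $x$ to $P$. Then $P\cap B$ is a disc about $x'$ of radius at least $1-\de^2$. Hence $X\cap B$ lies within $\de+\de^2$ of it.

Given $p\in P\cap B$, put $p'=x'+(1-5\de^2)(p-x')$. Since $|p'-x'|^2<1-9\de^2$, the segment from $p'-2\de e$ to $p'+2\de e$ lies in $B$. It meets $X$ at a point where $|h|\le\de$, and this point is within $\de+5\de^2$ of $p$.
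\end{proof}

\subsection{Smooth Flows}
Along a smooth flow $M_t$ with unit normal $\nu$, let $\nabla$ be the tangential gradient and $\Box=\partial_t-\Delta_{M_t}$. For a function $\varphi$ on space-time and a vector $\nu$, put
\begin{equation}\label{Lop}
\cL_\nu\varphi=\varphi_t-\operatorname{tr}D^2\varphi+D^2\varphi(\nu,\nu).
\end{equation}
We use the standard formulas (see \cite{Man})
\[
\Box\varphi=\cL_\nu\varphi,\qquad \Box\big(|y-q|^2+2nt\big)=0,\qquad \Box(\nu\cdot e)=|A|^2\,\nu\cdot e,\qquad \Box|A|\le|A|^3 ,
\]
the last one at points where $A\ne0$.

The following is the interior curvature estimate of Ecker and Huisken \cite{EH}. We repeat their argument in order to track the dimension.

\begin{lemma}\label{curv}
Let $(M_t)_{t\in[t_0,t_1]}$ be a smooth properly embedded flow with $|\nu\cdot e|\ge2b>0$ on $M_t\cap B(q,\rho)$ for all $t$. Then on $M_{t_1}\cap B(q,\rho/2)$,
\[
|A|^2\le\frac{C}{b^4}\left(\frac1{t_1-t_0}+\frac n{\rho^2}\right),
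\]
where $C$ is absolute.
\end{lemma}
\begin{proof}
Let $\psi=|\nu\cdot e|-b\in[b,1]$ and $Q=|A|/\psi$. Since $|\nabla\psi|\le|A|$, where $Q>0$ we have
\[
\Box Q\le-\frac b\psi|A|^2Q+\frac2\psi\nabla\psi\cdot\nabla Q\le-b^2Q^3+2Q|\nabla Q| .
\]
Let $\phi=1-|y-q|^2/\rho^2$. At a positive maximum of $\sqrt{t-t_0}\,\phi\,Q$ we have $|\nabla\log Q|=|\nabla\log\phi|\le2/(\rho\phi)$, and $\Box$ of the logarithm is non-negative. Multiplying this inequality by $\phi^2$ gives
\[
b^2(\phi Q)^2\le\frac1{2(t-t_0)}+\frac{2n+8}{\rho^2}+\frac{4\phi Q}\rho .
\]
After absorbing the last term, we see that the square of the maximum is at most $Cb^{-4}\big(1+n(t_1-t_0)/\rho^2\big)$.
\end{proof}

By \cite{EH2,EH}, every $L$-Lipschitz function on $\R^n$ is the initial value of a solution of graphical mean curvature flow that is continuous for $t\ge0$, smooth for $t>0$, and $L$-Lipschitz at each time. An $L$-height function $h$ therefore extends to a family $h(\cdot,t)$ of $L$-height functions, with the same direction, satisfying
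\begin{equation}\label{ref_eq}
\cL_{\mathbf n}h=0,\qquad \mathbf n=Dh/|Dh|,\qquad 1\le|Dh|\le a^{-1}.
\end{equation}
Apply Lemma \ref{curv} to these graphs on $[t/2,t]$ and let $\rho\to\infty$. On a graph, $|D^2h|\le a^{-3}|A|$ and $|h_t|\le a^{-1}\sqrt n|A|$. So there is $K_0=K_0(L)\ge1$ with
\begin{equation}\label{ref_bounds}
|D^2h|\le K_0/\sqrt t,\qquad|h_t|\le K_0\sqrt{n/t}.
\end{equation}

\subsection{The Level Set Flow}
We use the following facts from \cite{ES,Ilm} (see also \cite{HW}). The level set flow preserves inclusions. A compact region with smooth boundary evolves into the region bounded by the classical flow, as long as the latter exists. Finally, let $u_0$ be continuous and constant outside a ball, with $X=\{u_0=0\}$ compact. Then $X_t=\{u(\cdot,t)=0\}$, where $u$ is the continuous viscosity solution of $\cL_{Du/|Du|}u=0$ with initial value $u_0$.

Call a closed set $Z\subseteq\R^{n+1}\times[0,\infty)$ a \textbf{subsolution} if it has the following property. Whenever $\varphi$ is smooth and its restriction to $Z\cap\{t\le t_0\}$ has a local minimum at $(p_0,t_0)$ with $t_0>0$, we have $\cL_\nu\varphi\le0$ at that point for some $|\nu|\le1$, where $\nu=D\varphi/|D\varphi|$ if $D\varphi\ne0$. The next two lemmas are standard.

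\begin{lemma}\label{subsol}
The sets $\{u\ge c\}$ and $\{u\le c\}$ are subsolutions.
\end{lemma}
\begin{proof}
As $-u$ is also a solution, it suffices to consider $Z=\{u\ge c\}$. We may assume that the minimum is strict and equal to $0$. The functions $u_k=\min\{1,\max\{0,1+k(u-c)\}\}$ are viscosity solutions \cite[Section 2]{ES}, and they decrease to the indicator function of $Z$. Take a small closed backward cylinder at $(p_0,t_0)$ on which $|\varphi|<1/2$. The maximum points of $u_k-\varphi$ in it converge to $(p_0,t_0)$. The viscosity inequality holds at these points, as usual also if they lie in the top time slice. Now let $k\to\infty$.
\end{proof}

\begin{lemma}[First contact]\label{contact}
Let $Z$ be a subsolution, let $S\subseteq\R^{n+1}\times[0,T]$ be compact, and let $\Gamma\subseteq S$. Assume that each point of $S\setminus\Gamma$ has $t>0$ and is interior to $S$ relative to $\R^{n+1}\times[0,T]$. Let $\varphi$ be smooth and positive on $Z\cap\Gamma$. Assume that $D\varphi\ne0$ and $\cL_{D\varphi/|D\varphi|}\varphi>0$ at every zero of $\varphi$ in $Z\cap S$. Then $\varphi>0$ on $Z\cap S$.
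\end{lemma}
\begin{proof}
Every point of $Z$ with $t>0$ is a limit of earlier points of $Z$, since otherwise the test function $t$ would violate the definition. Suppose that $(p_0,t_0)$ is an earliest point of $Z\cap S$ with $\varphi\le0$. It is not in $\Gamma$, so $\varphi\ge0$ on $Z\cap\{t\le t_0\}$ near it. It is thus a zero and a local minimum of $\varphi$ on this set, which is a contradiction.
\end{proof}

\section{Uniform Estimates and Existence of a Smooth Evolution}\label{sec_exist}
Section \ref{sec_loc} contains a localized maximum principle. We use it in Section \ref{sec_unif} to estimate the flow of a smooth hypersurface that is close to a Lipschitz graph at every scale. In Section \ref{sec_approx} we approximate a graphical domain by such hypersurfaces and pass to a limit.

\subsection{Localization}\label{sec_loc}
\begin{lemma}\label{local}
Let $(M_t)_{t\in[t_0,1]}$, $t_0\ge0$, be a smooth flow of closed hypersurfaces. Let $B\ge0$ and $\rho\ge4(\sqrt n+B+1)$. Suppose that $\varphi$ is continuous on the part of the flow where $|y-q|\le2\rho$, and that for $t>t_0$ it is smooth and satisfies
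\[
\Box\varphi\le Bt^{-1/2}|\nabla\varphi| .
\]
If $\varphi\le m_0$ at time $t_0$ and $\varphi\le m$ where $|y-q|=2\rho$, with $m_0,m>0$, then $\varphi\le m_0+me^{-\rho/2}$ where $|y-q|\le\rho$.
\end{lemma}
\begin{proof}
Let $\sigma=(|y-q|^2+2nt+1)^{1/2}$. Then $|\nabla\sigma|\le1$, and $\Box\sigma\ge0$ because $\Box\sigma^2=0$. The function $w=m\exp(\sigma-2\rho+2t+2B\sqrt t)$ therefore satisfies
\[
\Box w\ge(1+Bt^{-1/2})w>Bt^{-1/2}|\nabla w| .
\]
So $\varphi-m_0-w$ has no maximum away from the parabolic boundary, on which it is non-positive. For $|y-q|\le\rho$ we have $w\le m\exp(-\rho+2\sqrt n+2+2B)\le me^{-\rho/2}$.
\end{proof}

\subsection{Uniform Estimates}\label{sec_unif}
The next theorem is in the spirit of pseudolocality (compare \cite{INS}), but the slope $L$ is arbitrary and the constants are independent of $n$.

\begin{theorem}[Uniform estimates]\label{uniform}
For every $L\ge0$ there exist $K\ge1$ and $\ell>0$, and for all $0<\tau\le1/2$ and $N\ge1$ there exists $c=c(L,\tau,N)>0$, such that the following holds. Let $M\subseteq\R^{n+1}$ be a smooth closed hypersurface. Assume that for all $p\in M$ and $r<R$ there is an $L$-height function $h$ with
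\begin{equation}\label{hyp}
|h|\le cr/\sqrt n\quad\text{on }M\cap B(p,r).
\end{equation}
Then the flow $M_t$ of $M$ is smooth on $[0,T]$, where $T=cR^2/n$. For $0<t\le T$ and $q\in M_t$:
\begin{enumerate}
\item $|A|\le K/\sqrt t$ on $M_t$, and $d_H(M_t,M)\le2K\sqrt{nt}$.
\item In the cylinder centered at $q$, with axis $\nu(q)$ and with radius and half-height $\ell\sqrt t$, the set $M_t$ is a single graph over $T_qM_t$ with gradient at most $1$.
\item There is a unit vector $e$ such that $|\nu\cdot e|\ge a/2$ on $M_{t'}\cap\overline{B(q,N\sqrt{nt})}$ for all $t'\in[\tau t,t]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K\ge1$ be the bound for $|A|$ that Lemma \ref{curv} gives when $b=a/4$, $t_1-t_0=1/2$ and $\rho=\sqrt n$. It depends only on $L$. Put $\ell=1/(200K_0)$, with $K_0$ from \eqref{ref_bounds}. We will choose $\delta$ small, then $N_1\ge\max\{N,4K_0+4\}$ large, and then $c$ small, all depending only on $L,\tau,N$.

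Suppose that the flow is smooth on $[0,T']$ for some $T'\le T$, and that $|A|\le2K/\sqrt t$ there. This holds for small $T'$. We will show that (1)--(3) then hold up to time $T'$, which by continuity proves the theorem. Fix a time in $(0,T']$ and a point $q$ of the flow at that time, and rescale so that the time is $1$. Put $\rho=N_1\sqrt n$. If $c<1/(25N_1^2)$, then $5\rho<R$ after the rescaling.

\medskip
\noindent\emph{Step 1. The flow stays near a graph.} By comparison with spheres there is $p\in M$ with $|p-q|\le\sqrt{2n}<\rho$. Take $h$ from \eqref{hyp} for the ball $B(p,5\rho)$, and extend it in time as in \eqref{ref_eq}. Let $\vartheta\in[0,\pi/2]$ be the angle between the lines spanned by $\nu$ and $\mathbf n$. Along $M_t$ we have $|\nabla h|=|Dh|\sin\vartheta\ge\sin\vartheta$, and so
\[
|\Box h|=\big|D^2h(\nu,\nu)-D^2h(\mathbf n,\mathbf n)\big|\le2|D^2h|\sin\vartheta\le\frac{2K_0}{\sqrt t}|\nabla h| .
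\]
At time $0$ we have $|h|\le5cN_1\le1$ on $M\cap\overline{B(q,4\rho)}$, and in particular at $p$. By \eqref{ref_bounds}, $|h|\le1+5\rho/a+2K_0\sqrt n\le C(L)\rho$ on $\overline{B(q,4\rho)}\times[0,1]$. Lemma \ref{local}, applied to $\pm h$ with $2\rho$ in place of $\rho$, gives
\begin{equation}\label{trapped}
|h|\le5cN_1+C(L)\rho e^{-\rho}\le\delta\quad\text{on }M_t\cap B(q,2\rho),\quad0\le t\le1,
\end{equation}
if $N_1$ is large and $c$ is small.

\medskip
\noindent\emph{Step 2. Tangent planes.} Let $t\in[\tau,1]$. Let $\gamma$ be a unit speed geodesic of $M_t$ of length $\sqrt\delta$ that starts in $\overline{B(q,\rho)}$. Then
\[
|(h\circ\gamma)''|\le|D^2h|+|Dh||A|\le C_1:=(K_0+2K/a)/\sqrt\tau .
\]
Taylor's formula and \eqref{trapped} show that, for small $\delta$,
\begin{equation}\label{small_angle}
\sin\vartheta\le|\nabla h|\le(2+C_1)\sqrt\delta\le a/100\quad\text{on }M_t\cap\overline{B(q,\rho)} .
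\end{equation}
Let $e$ be the direction of $h$. Since $\mathbf n\cdot e\ge a$, we get $|\nu\cdot e|\ge a/2$ on this set, which is (3). Lemma \ref{curv} on $B(q,\sqrt n)\times[1/2,1]$ now gives $|A|(q,1)\le K$. The distance bound in (1) follows by integrating $|H|\le K\sqrt{n/t}$.

\medskip
\noindent\emph{Step 3. There is only one sheet.} Let $y\in M_1\cap B(q,2\ell)$. On $B(q,2\ell)$ we have $|Dh-Dh(q)|\le1/100$. Together with \eqref{small_angle}, this shows that $T_yM_1$ makes an angle less than $1/10$ with $T_qM_1$. Together with \eqref{trapped}, it gives $|\mathbf n(q)\cdot(y-q)|\le2\delta+\ell/50$. Hence $|\nu(q)\cdot(y-q)|\le\ell/2$, provided $\delta\le\ell/10$.

It follows that the part of $M_1$ in the cylinder of (2) projects to the base disc by a proper local diffeomorphism. So it is a finite union of graphs with gradient at most $1$. Their number is the number of points of $M_1$ on the axis. These intersections are transversal and lie in the middle half of the axis. Returning to the original scale, we see that the number of graphs is a locally constant function of $(q,t)$ for $0<t\le T'$. It equals $1$ for small $t$ because $M$ is embedded. This proves (2).
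\end{proof}

\subsection{Approximation and Existence}\label{sec_approx}
\begin{lemma}\label{approx}
Let $\Omega$ be $(L,\de,R)$-graphical with $0<\de\le a^3/20000$, and let $X=\partial\Omega$. For all sufficiently small $r>0$ there is a smooth proper function $f\ge0$ on $\R^{n+1}$ such that, with $s_-=ar/4$, $s_+=2r$ and $M^s=\{f=s\}$:
\begin{enumerate}
\item $X\subseteq Y:=\{s_-\le f\le s_+\}$, and $d_H(M^s,X)\le4r/a$ for $s\in[s_-,s_+]$.
\item $|Df|\ge a/2$ and $|D^2f|\le C(n,L)/r$ on $Y$.
\item For $s\in[s_-,s_+]$, $p\in M^s$ and $\rho<R/2$, there is a $(2/a)$-height function $h$ with $|h|\le C(L)\de\rho$ on $M^s\cap B(p,\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta=a^2/200$ and $\rho_0=\eta r/\de\ge100r/a$, and assume $\rho_0<R$. Let
\[
d(y)=\dist(y,\Omega),\qquad f_0(y)=\max_{|v|\le r}d(y+v),
\]
and let $f$ be the mollification of $f_0$ by a kernel supported in a ball of radius $ar/20$. All three functions are $1$-Lipschitz. Also $|f-f_0|\le ar/20$ and $|D^2f|\le C(n,L)/r$. If $0<f_0(y)\le3r$, then $\dist(y,X)\le3r$. In particular $Y$ lies within $3r$ of $X$.

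Fix $x\in X$, and take $h$ and $e$ from Definition \ref{def_graph} for $B(x,\rho_0)$. The error there is $\de\rho_0=\eta r$. We claim that $Dd\cdot e\ge a/2$ at every point $y\in B(x,\rho_0/2)$ at which $d$ is differentiable and $ar/10\le d\le4r$. Let $p\in X$ be nearest to $y$, so that $Dd=(y-p)/d$, and let $S=ad/2$. Since $h(p)\le\eta r$, the ball of radius $a(S-2\eta r)$ about $p-Se$ lies in $\Omega$. Thus $|y-p+Se|\ge d+a(S-2\eta r)$. Squaring, we get
\[
Dd\cdot e\ge a\Big(1-\frac{2\eta r}S\Big)-\frac S{2d}\ge\frac{4a}5-\frac a4\ge\frac a2 .
\]

Applying the claim near a point $y+v$ that realizes $f_0(y)$, we get $Df_0\cdot e\ge a/2$ almost everywhere in $B(x,\rho_0/3)\cap\{ar/8<f_0<3r\}$. Therefore
\begin{equation}\label{monotone}
Df\cdot e\ge a/2\quad\text{on }Y\cap B(x,\rho_0/4).
\end{equation}
This proves (2). The ball of radius $a(1-2\eta)r$ about $x+re$ misses $\Omega$, so $0.9\,ar\le f_0(x)\le r$ and $x\in Y$. By \eqref{monotone}, the line through $x$ in direction $e$ meets each $M^s$ within $4r/a$ of $x$. This proves (1).

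For (3), choose $x\in X$ within $3r$ of $p$. Suppose first that $\rho\le\rho_0/8$, so that $B(p,\rho)\subseteq B(x,\rho_0/4)$. Let $v$ be a unit vector making an angle less than $a/2$ with $e$. By \eqref{monotone} and $|Df|\le1$, we have $Df\cdot v>0$ on $M^s\cap B(p,\rho)$. So each line in direction $v$ meets this set at most once. The set is thus the graph of a $(2/a)$-Lipschitz function on a subset of $e^\perp$, and this function extends to $e^\perp$ with the same constant.

Suppose now that $\rho>\rho_0/8$. Then $r\le8\de\rho/\eta$, and $M^s\cap B(p,\rho)$ lies within $3r$ of $X\cap B(x,2\rho)$. The height function of $\Omega$ for $B(x,2\rho)$ is therefore bounded by $2\de\rho+3r/a\le C(L)\de\rho$ on $M^s\cap B(p,\rho)$.
\end{proof}

Now let $\Omega$ be as in Theorem \ref{graph_thm}. We may assume $\de=c_0/\sqrt n$. We apply Theorem \ref{uniform} with slope $2/a$, with $R/2$ in place of $R$, and with the values of $\tau$ and $N$ given by Lemma \ref{jacobi} below. If $c_0=c_0(L)$ is small, its hypothesis holds for all the hypersurfaces $M^s$ and all small $r$. Their flows $M^s_t$ therefore exist up to time $T=c_0R^2/n$ and satisfy its conclusions.

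Conclusions (1) and (2), together with the standard estimates for derivatives of $A$, give compactness. Along some sequence $r_j\to0$, the flows $M_t^{s_+}$ converge smoothly, with multiplicity one and locally uniformly in $t\in(0,T]$, to a flow $\widehat X_t$ of closed embedded hypersurfaces. By Lemma \ref{approx}(1), this flow satisfies \eqref{main_bounds}.

Setting $\widehat X_0=X$, we obtain a weak set flow. Indeed, a smooth closed flow that is disjoint from $X$ at time $0$ is disjoint from $\widehat X_t$ for small $t$ by \eqref{main_bounds}, and for positive times the classical avoidance principle applies. Hence
\begin{equation}\label{one_inclusion}
\widehat X_t\subseteq X_t .
\end{equation}

\section{Uniqueness}\label{sec_uniq}
It remains to prove the reverse of \eqref{one_inclusion}. We first bound solutions of the linearized flow, and then use this bound to squeeze the level set flow.

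\subsection{Growth of Jacobi Fields}
\begin{lemma}\label{jacobi}
For every $L$ there exist $\tau$, $N$ and $C$ with the following property. Let $M_t$ be as in Theorem \ref{uniform} for these values, let $\Box u=|A|^2u$ on $M_t$, and put $U(t)=\max_{M_t}|u|$. Then
\[
U(t)\le C(t/t')^{1/4}U(t')\quad\text{for }0<t'\le t\le T.
\]
\end{lemma}
\begin{proof}
The maximum principle gives the crude bound
\begin{equation}\label{crude}
U(t)\le(t/t')^{K^2}U(t').
\end{equation}
Let $\tau=(a/4)^4$ and $B=4K/a$. Choose $N\ge8(B+2)$ so large that $\tau^{-K^2}e^{-N/4}\le1$.

Rescale so that $t=1$. We may assume $U(\tau)>0$. Fix $q\in M_1$ and take $e$ from Theorem \ref{uniform}(3). On $\overline{B(q,N\sqrt n)}\times[\tau,1]$, the quotient $\varphi=u/(\nu\cdot e)$ satisfies $|u|\le|\varphi|\le2|u|/a$ and
\[
|\Box\varphi|=2\left|\frac{\nabla(\nu\cdot e)\cdot\nabla\varphi}{\nu\cdot e}\right|\le\frac B{\sqrt t}|\nabla\varphi| .
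\]
Apply Lemma \ref{local} to $\pm\varphi$ with $\rho=N\sqrt n/2$, using \eqref{crude} on the lateral boundary. This gives
\[
|u(q,1)|\le\frac2a\big(1+\tau^{-K^2}e^{-N/4}\big)U(\tau)\le\tau^{-1/4}U(\tau).
\]
Thus $U(t)\le\tau^{-1/4}U(\tau t)$ for all $t\le T$. Iterating, and using \eqref{crude} for the last step, we obtain the lemma with $C=\tau^{-K^2}$.
\end{proof}

\subsection{The Separation Estimate and the Level Set Flow}
\begin{proof}[Proof of Theorem \ref{graph_thm}]
We keep the notation of Section \ref{sec_approx}. In this proof constants may depend on $n$ and $L$, but not on $r$.

Parametrize the hypersurfaces $M^s$ by following the vector field $Df/|Df|^2$. Their flows depend smoothly on $s$, and the normal component $u$ of the $s$-derivative solves $\Box u=|A|^2u$. At time $0$ we have $|u|\le2/a$ and $|A|\le C/r$, by Lemma \ref{approx}(2). By the maximum principle, $|A|\le2C/r$ and $|u|\le C'$ up to a time $t'=r^2/C''$. Lemma \ref{jacobi} then gives $|u|\le C(t/r^2)^{1/4}$ for $t'\le t\le T$. Integrating in $s$, we obtain
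\begin{equation}\label{separation}
d_H(M^s_t,M_t^{s_+})\le Cr^{1/2}t^{1/4}\quad\text{for }s\in[s_-,s_+]\text{ and }t\in[t',T].
\end{equation}

Since $X\subseteq Y$, the set $X_t$ lies in the closed region between $M_t^{s_-}$ and $M_t^{s_+}$. Every point of this region lies on some $M_t^s$, because otherwise its winding number mod $2$ with respect to $M^s_t$ would not depend on $s$. By \eqref{separation}, $X_t$ lies within $Cr^{1/2}t^{1/4}$ of $M_t^{s_+}$. Taking $r=r_j\to0$ gives $X_t\subseteq\widehat X_t$. With \eqref{one_inclusion}, this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}(1)}\label{sec_tilt}
We first prove the tilt estimate. We then deduce that a Reifenberg flat set is exponentially close to Lipschitz graphs, so that Theorem \ref{graph_thm} applies.

\subsection{The Tilt Estimate}
\begin{proof}[Proof of Theorem \ref{tilt}]
By iteration and \eqref{angle}, it suffices to find $\Lambda=\Lambda(\eta)>1$ such that, for small $\de$,
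\begin{equation}\label{block}
\angle(P_{x,r/\Lambda},P_{x,r})\le(1+\eta)\frac\de\mu\log\Lambda .
\end{equation}
Choose non-zero numbers $\xi_1<\xi_2<\xi_3$ with $\xi_3-\xi_1=1$ such that, for $(c_1,c_2,c_3)=(\xi_3-\xi_2,-1,\xi_2-\xi_1)$,
\[
\mu':=\Big|\sum c_i\xi_i\log|\xi_i|\Big|>\frac\mu{1+\eta}.
\]
Note that $\sum c_i=\sum c_i\xi_i=0$ and $\sum|c_i|=2$. Below, $C$ depends only on this triple. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\de\to0$ with $\Lambda$ fixed, uniformly in $n$ and $X$.

Assume that $x=0$, $r=1$, and that $P_{0,1}$ is horizontal with unit normal $e$. Fix a horizontal unit vector $v$. By Lemma \ref{sides}, for $|\xi|\le1/2$ there is $z\in[-3\de,3\de]$ with $\xi v+ze\in X$. Let $f(\xi)$ be the largest such $z$, and let $Q(\xi)=\xi v+f(\xi)e$. The function $f$ is upper semicontinuous, hence measurable.

Let $\lambda_1=1/(4\max|\xi_i|)\le1/2$ and $\lambda_0=\lambda_1/\Lambda$. For $\lambda\in[\lambda_0,\lambda_1]$, the three points $Q(\lambda\xi_i)$ lie in the ball about $Q(\lambda(\xi_1+\xi_3)/2)$ of radius $\lambda/2+7\de=(1+o(1))\lambda/2$. By \eqref{angle}, the hyperplane of this ball has slope $o(1)$. The three points are therefore within vertical distance $(1+o(1))\de\lambda/2$ of it, and so
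\[
\Big|\sum c_if(\lambda\xi_i)\Big|\le(1+o(1))\de\lambda .
\]
The same holds with $-\xi_i$ in place of $\xi_i$. In terms of the slope $\phi(\rho)=(f(\rho)-f(-\rho))/(2\rho)$, we conclude that
\[
\Big|\sum c_i\xi_i\,\phi(\lambda|\xi_i|)\Big|\le(1+o(1))\de .
\]
Integrate this against $d\lambda/\lambda$ over $[\lambda_0,\lambda_1]$. Since $\sum c_i\xi_i=0$, only the ends contribute:
\begin{equation}\label{telescope}
\left|\sum c_i\xi_i\left(\int_{\lambda_1}^{\lambda_1|\xi_i|}\phi(\rho)\frac{d\rho}\rho-\int_{\lambda_0}^{\lambda_0|\xi_i|}\phi(\rho)\frac{d\rho}\rho\right)\right|\le(1+o(1))\de\log\Lambda .
\end{equation}

In the first integral $|\phi|\le C\de$. In the second, $\rho$ is comparable to $1/\Lambda$, and the points $Q(\pm\rho)$ lie within $2\de\rho$ of $P_{0,2\rho}$. By \eqref{angle} we then have $|\phi(\rho)-k|\le C\de$, where $k$ is the slope of $P_{0,1/\Lambda}$ in direction $v$. So \eqref{telescope} gives
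\[
\mu'|k|\le(1+o(1))\de\log\Lambda+C\de .
\]
Choose $v$ so that $|k|=\tan\angle(P_{0,1/\Lambda},P_{0,1})$. Taking first $\Lambda$ large and then $\de$ small, we obtain \eqref{block}.
\end{proof}

\subsection{From Hyperplanes to Lipschitz Graphs}
\begin{corollary}\label{exp_close}
For every $0<\gamma<\pi\mu/2$ there exist $L$ and $\de_2>0$, depending only on $\gamma$, such that every $(\de,R)$-Reifenberg flat set with $0<\de\le\de_2$ bounds an $(L,e^{-\gamma/\de},R/2000)$-graphical domain.
\end{corollary}
\begin{proof}
Choose $\gamma'>\gamma$ and $\eta,\alpha>0$ with $(1+\eta)\gamma'/\mu=\pi/2-3\alpha$. Let $\Omega$ be given by Lemma \ref{sides}. Fix $x\in X$ and $r<R/2000$, and put $\delta=e^{-\gamma'/\de}r$. Let $e$ be the unit normal of $P_{x,4r}$ that points to the side outside $\overline\Omega$.

Let $y,y'\in X\cap B(x,4r)$ with $|y-y'|\ge\delta$, and put $s=2|y-y'|\le16r$. For small $\de$, Theorem \ref{tilt} and \eqref{angle} give
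\[
\angle(P_{y,s},P_{x,4r})\le\angle(P_{y,s},P_{y,16r})+C\de\le\pi/2-2\alpha .
\]
The vector $y-y'$ makes an angle $O(\de)$ with $P_{y,s}$. Hence it makes an angle at least $\alpha$ with the line $\R e$.

A maximal $\delta$-separated subset of $X\cap B(x,4r)$ is thus the graph of an $L$-Lipschitz function on a subset of $e^\perp$, where $L=\cot\alpha$. Extending this function, we get an $L$-height function $h$ with $|h|\le\delta/a$ on $X\cap B(x,4r)$. For small $\de$ we have $\delta/a\le e^{-\gamma/\de}r$.

If $y\in B(x,r)$ and $h(y)>\delta/a$, then the segment from $y$ to $y+2re$ misses $X$. By Lemma \ref{sides} it ends outside $\overline\Omega$, so $y\notin\overline\Omega$. In the same way, $h(y)<-\delta/a$ implies $y\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Apply Corollary \ref{exp_close} with $\gamma=\kappa/2$. If $C=C(\kappa)$ is large and $\de\le\kappa/(C+\log n)$, then $\de\le\de_2$ and
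\[
e^{-\gamma/\de}\le e^{-C/2}/\sqrt n\le c_0(L)/\sqrt n .
\]
Theorem \ref{graph_thm} now gives the result.
\end{proof}

\begin{remark}\label{exponent}
Given $\beta<1/2$, choose $\gamma<\pi\mu/2$ and $\kappa>\pi\mu$ with $\gamma/\kappa>\beta$. By Corollary \ref{exp_close}, the sets of Theorem \ref{main}(2) bound $(L,n^{-\gamma/\kappa},R/2000)$-graphical domains, with $L$ independent of $n$. So Theorem \ref{graph_thm} becomes false if $c_0/\sqrt n$ is replaced by $c_0n^{-\beta}$.
\end{remark}

\section{Proof of Theorem \ref{main}(2)}\label{sec_fat}
In Section \ref{sec_per} we construct a periodic hypersurface and compute its flatness. In Section \ref{sec_inv} we invert it to obtain $X$. Section \ref{sec_layers} shows that the flow of $X$ separates into layers, and Section \ref{sec_hole} that it fattens.

Fix $\kappa>\pi\mu$ and $\theta_0\in(\pi/2,\pi)$ with $2\mu\theta_0<\kappa$. Throughout, $n$ is large, and $o(1)$ refers to $n\to\infty$, uniformly in all points and radii. We write points as $(x,z)\in\R^n\times\R$ and set $e=(0,1)$. The letter $a$ now denotes a height.

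\subsection{A Periodic Hypersurface}\label{sec_per}
Let
\[
m(x)=\sqrt{\frac2n}\sum_{i=1}^n\cos x_i,\qquad b(x)=\frac1{\sqrt n\log n}\sum_{i=1}^n\cos2x_i,\qquad V=(m,z,b),\qquad r=|V| .
\]
Then
\begin{equation}\label{stat}
|Dm|^2=1-\frac{b\log n}{\sqrt n},\qquad|Db|\le\frac2{\log n},\qquad|DV|\le2,\qquad|D^2V|\le\frac2{\sqrt n}.
\end{equation}
The point of this choice is that $m$ is almost a Euclidean coordinate in the region $r\ll\sqrt n/\log n$, while the heat equation makes both $m$ and $b$ uniformly small in time $\log n$.

Put $r_0=\log n$ and $W=\sqrt n/(\log n)^3$. Choose a smooth function $\theta(r)=\Theta(\log r)$ that equals $\theta_0$ for $r\le r_0$ and $0$ for $r\ge W$, and satisfies
\[
-\omega\le\Theta'\le0,\qquad|\Theta''|=o(\omega),\qquad\text{where }\omega=\frac{2\theta_0+o(1)}{\log n}.
\]
Such a $\Theta$ is obtained by mollifying a piecewise linear function at scale $\sqrt{\log n}$. Define
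\[
F=z\cos\theta(r)-m\sin\theta(r)=\operatorname{Im}\big((m+iz)e^{-i\theta(r)}\big),\qquad E=\{F=0\}.
\]
We have $F=z$ where $r\ge W$, and in particular where $|z|\ge W$. Everywhere,
\begin{equation}\label{DF}
DF=\cos\theta\;e-\sin\theta\;Dm+O(\omega),
\end{equation}
so $|DF|=1+o(1)$ by \eqref{stat}. This remains true if $\theta$ is replaced by $\lambda\theta$ with $0\le\lambda\le1$. By periodicity, $E$ is therefore a smooth hypersurface isotopic to $\{z=0\}$.

\begin{lemma}\label{cheb}
For every $\beta\in\R$ and every interval of length $2\rho$, the function $g_\beta(\xi)=\xi\log\sqrt{\xi^2+\beta^2}$ is within $\mu\rho$ of an affine function on that interval.
\end{lemma}
\begin{proof}
We have $g_0=g$. For $\beta>0$, the residue theorem applied to $(\xi+y)\log(\xi+y)$ in the upper half plane gives
\[
g_\beta(\xi)=\int_\R g(\xi+y)\,\frac{2\beta^3}{\pi(y^2+\beta^2)^2}\,dy .
\]
The kernel is a probability density. By \eqref{mu}, $g_\beta$ therefore deviates from any of its chords within the interval by at most $2\mu\rho$. By Chebyshev's alternation theorem, the error of the best affine approximation is half of such a deviation.
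\end{proof}

\begin{lemma}\label{flat}
For every ball $B(q,\rho)\subseteq\R^{n+1}$ there is an affine function $h$ with $|Dh|=1$ such that $F$ and $h$ have the same sign at all points of the ball where $|h|>(\mu+o(1))\omega\rho$.
\end{lemma}
\begin{proof}
If $\mu\omega\rho\ge W$, or if $r\ge W$ on the whole ball, take $h=z$. Otherwise $\rho$, and $r$ on the ball, are both $O(\sqrt n/\log^2n)$. By \eqref{stat}, on the ball
\begin{equation}\label{almost_linear}
|Dm|=1+o(1),\qquad\rho^2|D^2V|=o(\omega\rho).
\end{equation}
Let $\Lambda\ge4$ be a large absolute constant.

\medskip
\noindent\emph{Case 1: $r(q)>\Lambda\rho$.} On the ball we have $r\ge r(q)/2$ and $|D^2F|\le C(\omega/r+1/\sqrt n)$. So $F$ differs from its first order Taylor polynomial at $q$ by at most $(C/\Lambda+o(1))\omega\rho$. Fix $\Lambda$ with $C/\Lambda\le\mu$, and let $h$ be this polynomial divided by $|DF(q)|=1+o(1)$.

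\medskip
\noindent\emph{Case 2: $r(q)\le\Lambda\rho$.} Now $r\le C\rho$ on the ball. Define $\xi+i\upsilon=(m+iz)e^{-i\theta(\rho)}$ and $\omega_*=-\Theta'(\log\rho)\in[0,\omega]$. The angle $\alpha=\theta(r)-\theta(\rho)$ satisfies
\[
|\alpha|\le\omega|\log(r/\rho)|,\qquad\alpha=-\omega_*\log(r/\rho)+o(\omega)\log^2(r/\rho).
\]
Since $|\xi+i\upsilon|\le r$ and $r\log^2(r/\rho)\le C\rho$, we get
\[
F=\upsilon\cos\alpha-\xi\sin\alpha=\upsilon+\omega_*\,\xi\log(r/\rho)+o(\omega\rho).
\]
Let $\beta=b(q)$ and $G(\xi)=g_\beta(\xi)-\xi\log\rho$. Both $r$ and $\sqrt{\xi^2+\beta^2}$ are at least $|\xi|$, so
\[
|\xi\log(r/\rho)-G(\xi)|\le\big|r-\sqrt{\xi^2+\beta^2}\big|\le|\upsilon|+|b-\beta|=|\upsilon|+o(\rho).
\]

By \eqref{almost_linear}, the values of $\xi$ on the ball lie in an interval about $\xi(q)$ of length $(2+o(1))\rho$. Lemma \ref{cheb} gives an affine function $l$ with $|G-l|\le(\mu+o(1))\rho$ on this interval. As $|G|\le C\rho$ there, we have $|l|\le C\rho$ and $|l'|\le C$. Put $\tilde h=\upsilon+\omega_*l(\xi)$. Then $|\upsilon|\le|\tilde h|+C\omega\rho$, and hence
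\[
|F-\tilde h|\le\omega|\tilde h|+(\mu+o(1))\omega\rho .
\]
By \eqref{almost_linear}, $\tilde h$ differs by $o(\omega\rho)$ from an affine function whose gradient has length $1+o(1)$. Normalizing that function gives $h$.
\end{proof}

\subsection{Inversion}\label{sec_inv}
Let $d\ge2W$ be a large number, to be chosen depending on $n$. Define
\[
J(q)=2d\,\frac{q-de}{|q-de|^2},\qquad\Omega=J(\{F<0\}),\qquad X=\partial\Omega=J(E)\cup\{0\}.
\]
The set $X$ is the one point compactification of $J(E)$. It is thus a topological sphere, smooth away from $0$.

The inverse of $J$ is $J^{-1}(p)=de+2dp/|p|^2$. The derivative of $J$ at $J^{-1}(p)$ is a similarity of ratio
\[
s(p)=|p|^2/(2d),
\]
and
\begin{equation}\label{D2J}
|D^2(J^{-1})(p)|\le\frac C{|p|\,s(p)}.
\end{equation}
For $|a|\le W$ and $p=(x,z)$, put
\[
R_a=\frac d{d-a}\in[2/3,2],\qquad w_a(p,t)=|p|^2+2R_az+2nt .
\]
The map $J$ takes $\{z<a\}$ to the ball $B_a=\{w_a(\cdot,0)<0\}$ of radius $R_a$. These balls are nested and tangent at the origin, and $B_{-W}\subseteq\Omega\subseteq B_W$. The zero set of $w_a(\cdot,t)$ is the mean curvature flow of $\partial B_a$, and $\cL_\nu w_a=0$ for every unit vector $\nu$.

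\begin{lemma}\label{Xflat}
The set $X$ is $(\kappa/\log n,R)$-Reifenberg flat for $R=\mu\omega^5/4$.
\end{lemma}
\begin{proof}
We have $(\mu+o(1))\omega<\kappa/\log n$. By Lemma \ref{converse}, it therefore suffices to show that $\Omega$ is $(0,(\mu+o(1))\omega,R)$-graphical. Let $p\in X$ and $\rho<R$.

Suppose that $\rho\le\omega^2|p|$. By \eqref{D2J}, $J^{-1}$ differs on $B(p,\rho)$ by at most $C\omega^2\rho/s(p)$ from a similarity of ratio $1/s(p)$. Apply Lemma \ref{flat} to the ball about $J^{-1}(p)$ of radius $(1+C\omega^2)\rho/s(p)$. Pull back the resulting function by the similarity, and multiply it by $s(p)$. This gives a height function with error $(\mu+o(1))\omega\rho$.

Suppose that $\rho>\omega^2|p|$. Then $B(p,\rho)\subseteq B(0,2\rho/\omega^2)$. Points $p'=(x',z')$ with $z'<-|p'|^2$ lie in $B_{-W}$, and those with $z'>0$ lie outside $\overline{B_W}$. So the height function $z$ has error at most $4\rho^2/\omega^4\le\mu\omega\rho$.
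\end{proof}

\subsection{Separation into Layers}\label{sec_layers}
Put $t_1=\log n$. For $q=(x_0,a)$, define the compact set
\[
Q_q=\big\{(x,z):(z-a)^2+m(x)^2+b(x)^2+|x-x_0|^2/n\le16\log n\big\}.
\]

\begin{lemma}\label{core}
If $Z$ is a subsolution whose time zero slice misses $Q_q$, then $(q,t_1)\notin Z$.
\end{lemma}
\begin{proof}
Let
\[
\Psi=(z-a)^2+(e^{-t}m)^2+(e^{-4t}b)^2+|x-x_0|^2/n+14t ,
\]
and let $|\nu|\le1$. If $w$ solves the heat equation, then $\cL_\nu w^2\ge-2|Dw|^2-2|w||D^2w|$. This applies to $e^{-t}m$ and $e^{-4t}b$. We have $|Dm|^2\le2$ and $|m||D^2m|\le2$, while $|Db|^2$ and $|b||D^2b|$ are at most $4/\log^2n$. Hence
\[
\cL_\nu\Psi\ge-2-8-1-2+14>0 .
\]
The function $\Psi$ is proper on $\R^{n+1}\times[0,t_1]$. So if $Z\cap\{t\le t_1\}$ is non-empty, $\Psi$ attains its minimum over this set, and it can only do so at time $0$. Thus $\Psi>16\log n$ on this set. On the other hand, $|m|\le\sqrt{2n}$ and $|b|\le\sqrt n$ give $\Psi(q,t_1)<16\log n$.
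\end{proof}

On the $1$-neighborhood of $Q_q$, the quantities $|z-a|$, $|m|$ and $|b|$ are $O(\sqrt{\log n})=o(r_0)$. If $r_0/5\le|a|\le r_0/2$, it follows that $r<r_0$ and $F=z\cos\theta_0-m\sin\theta_0$ there. Since $\cos\theta_0<0$, we obtain:
\begin{equation}\label{reversal}
\text{if }r_0/5\le|a|\le r_0/2,\text{ then }aF<0\text{ on the $1$-neighborhood of }Q_q .
\end{equation}
This is where $\theta_0>\pi/2$ is used: the domain $\{F<0\}$ has a layer above a layer of its complement.

From now on $n$ is fixed. Let $u$ be the viscosity solution whose initial value is the signed distance to $X$, negative in $\Omega$ and truncated at $1$. For $c>0$ consider the subsolutions
\[
Z^+=\{u\ge c\},\qquad Z^-=\{u\le-c\}.
\]
At time $0$, the set $Z^+$ lies outside $\overline\Omega$ and $Z^-$ lies in $\Omega$. Neither contains the space-time origin. For $0<T\le1/(10n)$ let
\[
S=\{(p,t):|p|\le5,\ t_1s(p)^2\le t\le T\}.
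\]

\begin{lemma}\label{shells}
If $d$ is large, depending only on $n$ and $\theta_0$, then the following holds for every $c>0$. For $\pm a\in[r_0/4,r_0/3]$, the set $Z^\pm\cap S$ is disjoint from $\{w_a=0\}$.
\end{lemma}
\begin{proof}
Write $Z=Z^\pm$, and let $\Gamma$ be the part of $S$ where $|p|=5$ or $t=t_1s(p)^2$. We first show that $w_a\ne0$ on $Z\cap\Gamma$.

Let $(p,t)\in\Gamma$ with $w_a(p,t)=0$. Then $|p|\le4$, so $t=t_1s(p)^2$ and $s(p)\le8/d$. We may assume $p\neq0$, as $(0,0)\notin Z$. Write $p=(x,z)$. The height of $q=J^{-1}(p)$ is
\[
d+\frac z{s(p)}=a-\Big(1-\frac ad\Big)nt_1s(p),
\]
which tends to $a$ uniformly as $d\to\infty$. So \eqref{reversal} applies to $q$ for large $d$.

Let $\Sigma$ be the first order Taylor polynomial of $J$ at $q$. It is a similarity of ratio $s(p)$ with $\Sigma(q)=p$. The set $Q_q$ lies within a distance $C(n)$ of $q$. By \eqref{D2J}, $J^{-1}\circ\Sigma$ therefore moves the points of $Q_q$ by at most $C(n)/d<1$. By \eqref{reversal}, $\Sigma(Q_q)$ lies in $\Omega$ if $a>0$, and outside $\overline\Omega$ if $a<0$. In both cases it misses the time zero slice of $Z$. Now apply Lemma \ref{core} to the subsolution
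\[
\{(q',t'):(\Sigma(q'),s(p)^2t')\in Z\}.
\]
This gives $(p,t)\notin Z$, as claimed.

By compactness, there is $0<\delta<1/10$ with $|w_a|>\delta$ on $Z\cap\Gamma$. Let $\varphi=w_a^2-\delta^2e^{-t}$. At a zero of $\varphi$ in $S$ we have $w_a\ne0$, and $Dw_a\ne0$ because $|Dw_a|^2/4=w_a+R_a^2-2nt>0$. The vector $\nu=D\varphi/|D\varphi|$ is parallel to $Dw_a$, so $\cL_\nu\varphi=\delta^2e^{-t}>0$. Lemma \ref{contact} gives $\varphi>0$ on $Z\cap S$.
\end{proof}

\subsection{Fattening}\label{sec_hole}
Fix $d$ as in Lemma \ref{shells}, and put $a_+=r_0/4$. That lemma keeps $Z^-$ away from the spheres with negative $a$. We now show that near the origin $Z^+$ cannot reach these spheres either.

\begin{lemma}\label{hole}
If $T$ is small, independently of $c$, then $Z^+$ is disjoint from $\{|p|^2\le t\le T,\ w_{a_+}\le0\}$.
\end{lemma}
\begin{proof}
Let
\[
S'=\{(p,t):|p|^2\le4t\le4T,\ w_{a_+}\le0\},
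\]
and let $\Gamma'$ be the part of $S'$ where $|p|^2=4t$ or $w_{a_+}=0$. For small $T$ we have $\{|p|^2\le4t\le4T\}\subseteq S$. By Lemma \ref{shells}, all points of $Z^+\cap\Gamma'$ then satisfy $|p|^2=4t>0$.

At time $0$ the set $Z^+$ misses $\overline{B_{-W}}$, so $w_{-W}>0$ on $Z^+\cap S'$. (Apply Lemma \ref{contact} to $w_{-W}-\delta e^{-t}$ on $\{|p|\le5\}\times[0,T]$, with $\delta>0$ small.) Together with $w_{a_+}\le0$, this gives
\begin{equation}\label{thin}
|z|\le|p|^2+2nt\le(2n+4)t\quad\text{on }Z^+\cap S' .
\end{equation}

Let $k=2n+2$ and $\varphi=|x|^2-kz^2-t$. On $Z^+\cap\Gamma'$ we have $\varphi=3t-(k+1)z^2>0$, by \eqref{thin}, if $T$ is small. At a zero of $\varphi$ in $Z^+\cap S'$ we have $t>0$ and, again for small $T$, $|x|^2\ge t\ge k^2z^2$. So $D\varphi=2(x,-kz)\ne0$, and $\nu=D\varphi/|D\varphi|$ satisfies $(\nu\cdot e)^2\le1/2$. Hence
\[
\cL_\nu\varphi\ge-1-2n+2k-2k(\nu\cdot e)^2\ge k-2n-1>0 .
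\]
By Lemma \ref{contact}, $\varphi>0$ on $Z^+\cap S'$. But $\varphi\le0$ where $|p|^2\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{Xflat}, it only remains to show that $X$ fattens. Let $T$ be as in Lemma \ref{hole}, and for $0<t\le T$ let
\[
U_t=\{p:|p|^2<t\text{ and }w_a(p,t)=0\text{ for some }a\in(-r_0/3,-r_0/4)\}.
\]
The equation $w_a=0$ says that $z<0$ and $R_a=(|p|^2+2nt)/(2|z|)$. Since $R_a$ is strictly increasing in $a$, the set $U_t$ is open. It is non-empty for small $t$, because the sphere $\{w_a(\cdot,t)=0\}$ passes within $3nt$ of the origin.

Let $p\in U_t$ and $c>0$. By Lemma \ref{shells}, $(p,t)\notin Z^-$. Moreover $w_{a_+}(p,t)=2(R_{a_+}-R_a)z<0$, so $(p,t)\notin Z^+$ by Lemma \ref{hole}. Thus $|u(p,t)|<c$ for every $c>0$, and therefore $U_t\subseteq X_t$.
\end{proof}

\end{document}
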